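\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hypH}{Completeness hypothesis (H)}
\newtheorem*{thmO}{Theorem (Oleinik)}
\newtheorem*{thmH}{Theorem (H\"ormander)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\OM}{\mathbb{OM}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the volume growth criterion\\ for relativistic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailleul and Franchi [\textit{Ann. Probab.} \textbf{40} (2012) 2168--2196] showed that a relativistic $\Theta$-diffusion does not explode when $\Theta$ and the volume of certain sub-Riemannian boxes grow slowly enough. We give a short proof of this theorem, based on a logarithmic energy estimate for an occupation density. It covers every starting point, allows $\Theta$ to vanish, and makes no causality assumption.
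\end{abstract}

\section{Introduction}

Brownian motion on a complete Riemannian manifold has an infinite lifetime as soon as the volume $V(r)$ of balls satisfies $\int^\infty r\,dr/\log V(r)=\infty$. Grigor'yan \cite{Gri} obtained this criterion from a uniqueness theorem for the heat equation. Hsu and Qin \cite{HQ} recovered it by sharpening the time reversal method of Takeda \cite{Tak}. Both arguments apply a Gaussian estimate along a sequence of radii and time steps. More recently, Gu, Hao, Huang and Sun \cite{GHHS} on graphs, and Ding, Huang, Liu and Zhou \cite{DHLZ} for symmetric Dirichlet forms, replaced this iteration by logarithmic estimates for a resolvent. Other volume criteria, which allow a divergence-free drift, can be found in \cite{TT,GT}.

The Lorentzian counterparts of Brownian motion go back to Dudley \cite{Dud} and to Franchi and Le Jan \cite{FLJ1,FLJ2}. They live on the frame bundle of a spacetime, and they are neither symmetric nor elliptic. Bailleul and Franchi \cite{BF} nevertheless extended Grigor'yan's criterion to them, in what is to our knowledge the only proof so far. They smooth a sub-Riemannian distance, build a hypersurface by transversality, and glue two copies of a domain along it. On the resulting compact space they construct and reverse an auxiliary diffusion, then conclude with crossing time estimates and the Borel--Cantelli lemma.

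None of these steps is needed below. The proof rests on one inequality for smooth compactly supported functions, Proposition~\ref{prop:key}. The scheme behind it is to test an equation against the logarithm of its solution, apply the Cauchy--Schwarz inequality on a shell, and average over the radius. In the symmetric case this scheme is due to \cite[Section~3]{DHLZ}, the work closest to ours. The use of entropy dissipation to control the displacement of mass is older; see Nash \cite{Nash} and Ambrosio, Gigli and Savar\'e \cite[Section~4.4]{AGS}.

The theorem of \cite{DHLZ} does not apply to relativistic diffusions, and its proof uses symmetry through capacities and equilibrium potentials. Our contribution is a form of the argument which needs no potential theory and tolerates both the geodesic drift and the degeneracy of the noise.

Section~\ref{sec:setting} recalls the setting. The criterion is stated and proved in Section~\ref{sec:main}.

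\section{Relativistic diffusions}\label{sec:setting}

\subsection{Geometrical setting}

Let $\MM$ be a smooth connected Lorentzian manifold of dimension $1+d$, $d\ge2$, oriented and time-oriented. Its direct orthonormal frames with future-directed first vector form a principal $SO_0(1,d)$-bundle $\OM$. Write $H_0$ for the generator of the geodesic flow on $\OM$, and $V_1,\dots,V_d$ for the vertical vector fields generating the boosts. The fields
\begin{equation}\label{eq:brackets}
H_0,\qquad V_j,\qquad [V_j,H_0],\qquad [V_i,V_j]
\end{equation}
span every tangent space of $\OM$.

Let $\Vol$ be the product of the Lorentzian volume of $\MM$ with Haar measure on the fibers. It has infinite total mass. It is preserved by $H_0$ (Liouville's theorem) and by the $V_j$ (the group is unimodular). Hence
\begin{equation}\label{eq:div}
\int Z\varphi=0\qquad\text{for } Z\in\{H_0,V_1,\dots,V_d\},\quad \varphi\in C_c^\infty(\OM).
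\end{equation}
Here and below, integrals with no measure displayed are taken against $\Vol$.

\subsection{Random dynamics}

Let $\Theta\ge0$ be a smooth function on the future unit tangent bundle, regarded as a function on $\OM$. The generator of the \emph{$\Theta$-diffusion} and its formal adjoint are
\[
\G=H_0+\frac12\sum_{j=1}^dV_j(\Theta V_j),\qquad
\G^*=-H_0+\frac12\sum_{j=1}^dV_j(\Theta V_j).
\]
The process $(\Phi_s)_{s<\zeta}$ is the maximal solution of the stochastic differential equation whose It\^o form is
\begin{equation}\label{eq:sde}
d\varphi(\Phi_s)=\G\varphi(\Phi_s)\,ds+\sum_{j=1}^d\big(\sqrt\Theta\,V_j\varphi\big)(\Phi_s)\,dw^j_s,\qquad\varphi\in C^\infty(\OM),
\end{equation}
with $w$ a Brownian motion in $\RR^d$. Since $\sqrt\Theta$ is locally Lipschitz, the solution is unique and Markov. Its lifetime $\zeta$ is the supremum of the exit times from compact sets. We write $\PP_\Phi$ for its law when started from $\Phi$, and $\PP_f$ when the starting point has density $f$.

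\section{The volume growth criterion}\label{sec:main}

\subsection{Sub-Riemannian framework and main result}

Declaring $H_0,V_1,\dots,V_d$ orthonormal defines a sub-Riemannian distance on $\OM$. By \eqref{eq:brackets} and Chow's theorem \cite{Mon}, it is finite and continuous. Denote by $\D$ the distance to a fixed reference frame, and set
\[
B_r=\{\D\le r\},\qquad \Theta_r=\sup_{B_r}\Theta,\qquad W_r=\Theta_r\Vol(B_r).
\]

\begin{hypH}
Every box $B_r$ is compact.
\end{hypH}

The integral curves of $H_0,V_1,\dots,V_d$ have unit speed, so under (H) these vector fields are complete. In particular nothing explodes when $\Theta\equiv0$. We assume from now on that $\Theta\not\equiv0$, so that $W_r$ increases to infinity.

\begin{thm}\label{thm:main}
Assume {\rm(H)} and
\begin{equation}\label{eq:cond}
\int^\infty\frac{r\,dr}{\Theta_r\log\big(\Theta_r\Vol(B_r)\big)}=\infty .
\end{equation}
Then $\PP_\Phi(\zeta=\infty)=1$ for every $\Phi\in\OM$.
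\end{thm}

This is the theorem of \cite[Section~5.1.2]{BF}, without the assumption made there that $\MM$ is strongly causal.

\subsection{The method}

\subsubsection{The idea}

We shall see that if a fixed proportion of the mass gets across the shell $\{r/2\le\D\le r\}$, then the mean time spent in that shell is at least of order $r^2/(\Theta_r\log W_r)$. By \eqref{eq:cond}, a finite amount of time does not suffice for all shells. To make every integration by parts legitimate, we first slow the diffusion down so that it stays in a compact set.

\subsubsection{Two classical tools}

Besides stochastic calculus, we use two local regularity results. The first is from \cite{Ole}; see also \cite[Section~3.2]{SV} and \cite{GGK}.

\begin{thmO}
Let $a^{ik},b^i,c,\varphi\in C_c^\infty(\RR^n)$, with $(a^{ik})$ symmetric and nonnegative definite, and let $L=a^{ik}\partial_i\partial_k+b^i\partial_i+c$. For each $T>0$, the problem $\partial_tv=Lv$, $v_0=\varphi$, has a solution in $C^\infty([0,T]\times\RR^n)$.
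\end{thmO}

The same holds on $\OM$ for $L=a\sum_jV_j^2+Z+c$, when the functions $a\ge0$, $c$, $\varphi$ and the vector field $Z$ are smooth and compactly supported. Indeed, embed $\OM$ as a closed submanifold of $\RR^n$, extend the data keeping $a\ge0$, and restrict the solution. As $\partial_tv=0$ off the support of the coefficients, all the $v_t$ are supported in one compact set.

The second result is from \cite{Hor}. It serves only to pass from almost every starting point to every one.

\begin{thmH}
Let $X_0,\dots,X_d$ be smooth vector fields on an open set $U$ which, with their iterated brackets, span each tangent space. If $c$ is smooth, any distribution $\nu$ on $U$ satisfying $\big(\sum_{j\ge1}X_j^2+X_0+c\big)\nu=0$ is a smooth function.
\end{thmH}

\subsection{A slowed process}

Fix a probability density $f\in C_c^\infty(\OM)$ and a time $T>0$.

\begin{lem}\label{lem:slow}
Let $\chi\in C_c^\infty(\OM)$ take values in $[0,1]$. There are probability densities $(\rho_t)_{0\le t\le T}$, jointly smooth and supported in one compact set, such that
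\[
\rho_0=f,\qquad\partial_t\rho_t=\G^*(\chi\rho_t),\qquad
\int_0^T\Big(\int\chi\rho_t\Big)dt\le\EE_f[\zeta\wedge T].
\]
\end{lem}

\begin{proof}
Let $\tau\le\infty$ be the first time at which $\chi(\Phi_s)=0$. An exploding path leaves the support of $\chi$, so $\tau<\zeta$ whenever $\zeta$ is finite. Consider the usual time change
\[
S_t=\tau\wedge\inf\Big\{s<\tau\ \Big|\ \int_0^s\frac{d\sigma}{\chi(\Phi_\sigma)}>t\Big\},\qquad Y_t=\Phi_{S_t}.
\]
The stopping times $S_t$ satisfy $S_t\le t$ and $S_t<\zeta$. Before $S$ reaches $\tau$, its derivative is $\chi(Y_t)$. If it reaches $\tau$, it stays there, and $\chi(Y_t)=0$ from then on. In all cases
\begin{equation}\label{eq:clock}
\int_0^t\chi(Y_s)\,ds=S_t\le\zeta\wedge t,
\end{equation}
and by \eqref{eq:sde} the process $Y$ solves the martingale problem for $\chi\G$.

Oleinik's theorem provides smooth compactly supported solutions of
\[
\partial_t\rho=\G^*(\chi\rho),\quad\rho_0=f,\qquad\text{and}\qquad\partial_tv=\chi\G v,\quad v_0=\varphi,
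\]
for any $\varphi\in C_c^\infty(\OM)$. For $0\le s\le t\le T$, the process $v_{t-s}(Y_s)$ is a bounded martingale by It\^o's formula, and $\int v_{t-s}\rho_s$ is independent of $s$ by integration by parts. Therefore
\[
\EE_f[\varphi(Y_t)]=\int v_tf=\int\varphi\rho_t ,
\]
that is, $\rho_t$ is the density of $Y_t$. Now take expectations in \eqref{eq:clock}.
\end{proof}

\subsection{Time spent in shells and nonexplosion}

For $r>0$, introduce the shell and the cut-off function
\[
A_r=\{r/2\le\D\le r\},\qquad\eta_r=\min\big\{1,(2-2\D/r)_+\big\}.
\]
Although $\eta_r$ is not smooth, we have
\begin{equation}\label{eq:cutoff}
\Big|\int\eta_r\,Z\varphi\Big|\le\frac2r\int_{A_r}|\varphi|\qquad\text{for } Z\in\{H_0,V_1,\dots,V_d\},\quad\varphi\in C_c^\infty(\OM).
\end{equation}
Indeed, the flow $z_h$ of $Z$ preserves $\Vol$ and changes $\D$ by at most $|h|$. So for $h>0$
\[
\Big|\int\eta_r\,\frac{\varphi\circ z_h-\varphi}h\Big|
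=\Big|\int\varphi\,\frac{\eta_r\circ z_{-h}-\eta_r}h\Big|
\le\frac2r\int_{\{r/2-h\le\D\le r+h\}}|\varphi| ,
\]
and we let $h\downarrow0$.

In the next statement, which involves no probability, $u$ plays the role of an occupation density and $\rho$ that of a final distribution.

\begin{prop}\label{prop:key}
Assume {\rm(H)} and \eqref{eq:cond}, and let $\delta>0$. There is a radius $R$ with the following property. If $u\in C_c^\infty(\OM)$ satisfies
\[
u\ge0,\qquad\int u\le T,\qquad\rho:=f+\G^*u\ge0,
\]
then $\int_{B_R}\rho\ge1-\delta$.
\end{prop}

\begin{proof}
Put $K=T\sup f$. Choose first $r_0$, then $R$, so large that
\begin{equation}\label{eq:r0}
\operatorname{supp}f\subset B_{r_0/2},\qquad W_{r_0}\ge1+K,\qquad\frac{2T+\sqrt{6d}}{r_0}\le\frac\delta2,
\end{equation}
\begin{equation}\label{eq:R}
\int_{r_0}^R\frac{r\,dr}{\Theta_r\log W_r}>\frac{24\,d\,T}{\delta^2}.
\end{equation}

$\bullet$ For $\ep>0$, the function $\ell=\log(1+u/\ep)$ is nonnegative, smooth and compactly supported. We have $\ell\,H_0u=H_0\big(\beta(u)\big)$ with $\beta(x)=\int_0^x\log(1+y/\ep)\,dy$, so this term has zero integral by \eqref{eq:div}. Integrating by parts, then using $-\G^*u\le f$ and Jensen's inequality, we get
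\begin{equation}\label{eq:log}
\frac12\sum_{j=1}^d\int\frac{\Theta\,|V_ju|^2}{u+\ep}
=-\int\ell\,\G^*u\le\int\ell f\le\log\Big(1+\frac K\ep\Big).
\end{equation}

$\bullet$ Let $r\in[r_0,R]$ and write $I(r)=\int_{A_r}u\le T$. Take $\ep=W_r^{-2}$, so that $1+K/\ep\le W_r^3$ and $\int_{A_r}\Theta\,(u+\ep)\le\Theta_rI(r)+W_r^{-1}$. The Cauchy--Schwarz inequality and \eqref{eq:log} give
\begin{equation}\label{eq:CS}
\sum_{j=1}^d\int_{A_r}\Theta\,|V_ju|
\le\sqrt{6d\,\big(\Theta_rI(r)+W_r^{-1}\big)\log W_r}
\le\sqrt{6d\,\Theta_rI(r)\log W_r}+\sqrt{6d}.
\end{equation}

$\bullet$ Suppose that $\int_{B_R}\rho<1-\delta$. Since $\int\eta_rf=1$ and $\eta_r\le\mathbf 1_{B_R}$, we obtain from \eqref{eq:cutoff}, applied to $u$ and to each $\Theta V_ju$,
\[
\delta<\int\eta_r(f-\rho)=-\int\eta_r\,\G^*u
\le\frac{2I(r)}r+\frac1r\sum_{j=1}^d\int_{A_r}\Theta\,|V_ju| .
\]
By \eqref{eq:CS} and \eqref{eq:r0}, the right-hand side is at most $\frac\delta2+\frac1r\sqrt{6d\,\Theta_rI(r)\log W_r}$. Hence
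\[
I(r)\ge\frac{\delta^2}{24\,d}\;\frac{r^2}{\Theta_r\log W_r}\qquad\text{for all } r\in[r_0,R].
\]
On the other hand, a point $\Phi$ lies in $A_r$ only if $\D(\Phi)\le r\le2\D(\Phi)$. Fubini's theorem thus yields
\[
\int_{r_0}^RI(r)\,\frac{dr}r\le(\log2)\int u\le T .
\]
These two inequalities contradict \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\bullet$ We first treat almost every starting point. Given $f$, $T$ and $\delta$, take $R$ from Proposition~\ref{prop:key}, and apply Lemma~\ref{lem:slow} with a function $\chi$ equal to $1$ on $B_R$. For each $t\le T$, the function $u=\chi\int_0^t\rho_s\,ds$ satisfies the assumptions of the proposition, with $f+\G^*u=\rho_t$. So $\int\chi\rho_t\ge1-\delta$, and the lemma gives
\[
\EE_f[\zeta\wedge T]\ge(1-\delta)\,T .
\]
As $\delta$ and $T$ are arbitrary, $\PP_f(\zeta<\infty)=0$. As $f$ is arbitrary, the set
\[
N=\{\Phi\in\OM\mid\PP_\Phi(\zeta<\infty)>0\}
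\]
has zero volume.

$\bullet$ Now fix any $\Phi_0$, and define the finite measure $\nu(A)=\EE_{\Phi_0}\int_0^\zeta e^{-s}\mathbf 1_A(\Phi_s)\,ds$. By \eqref{eq:sde}, it satisfies $(1-\G^*)\nu=\delta_{\Phi_0}$ in the sense of distributions. On the open set $U=\{\Theta>0\}\setminus\{\Phi_0\}$ we can write
\[
\G^*=\sum_{j=1}^dX_j^2+X_0,\qquad X_j=\sqrt{\Theta/2}\;V_j,\qquad X_0=-H_0+\frac14\sum_{j=1}^d(V_j\Theta)V_j .
\]
By \eqref{eq:brackets}, H\"ormander's theorem applies, so $\nu$ has a density on $U$ and $\nu(N\cap U)=0$. Almost surely, then, $\Phi_s\notin N\cap U$ for almost every $s<\zeta$.

The Markov property gives $\PP_{\Phi_0}(s<\zeta<\infty,\ \Phi_s\notin N)=0$ for each $s$. So almost every exploding path lies in $N$, hence outside $U$, at almost every time. Since $U$ is open, such a path never enters $U$: it remains in $\{\Theta=0\}\cup\{\Phi_0\}$.

If $\Theta(\Phi_0)>0$, continuity forces this path to be constant. If $\Theta(\Phi_0)=0$, it remains in $\{\Theta=0\}$, where the differential of $\Theta$ also vanishes because $\Theta\ge0$. Equation \eqref{eq:sde} then makes it an integral curve of the complete vector field $H_0$. Neither kind of path explodes, so $\PP_{\Phi_0}(\zeta<\infty)=0$.
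\end{proof}

\begin{rem}
The quantity $W_r$ entered the proof only through the bounds $\int_{A_r}\Theta\le W_r$ and $W_r\ge1+K$. One may therefore use $1+K+\int_{B_r}\Theta$ in its place, and the theorem remains true with $\log\big(e+\int_{B_r}\Theta\big)$ as the logarithm in \eqref{eq:cond}. We have not addressed the almost sure escape rate, which is a separate result of \cite{BF}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGS} Ambrosio, L., Gigli, N. and Savar\'e, G. (2014). Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \textit{Invent. Math.} \textbf{195} 289--391.

\bibitem{BF} Bailleul, I. and Franchi, J. (2012). Nonexplosion criteria for relativistic diffusions. \textit{Ann. Probab.} \textbf{40} 2168--2196.

\bibitem{DHLZ} Ding, Y., Huang, X., Liu, S. and Zhou, C. (2026). Analysis of Dirichlet forms I: Stochastic completeness. arXiv:2612.07489.

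\bibitem{Dud} Dudley, R. M. (1966). Lorentz-invariant Markov processes in relativistic phase space. \textit{Ark. Mat.} \textbf{6} 241--268.

\bibitem{FLJ1} Franchi, J. and Le Jan, Y. (2007). Relativistic diffusions and Schwarzschild geometry. \textit{Comm. Pure Appl. Math.} \textbf{60} 187--251.

\bibitem{FLJ2} Franchi, J. and Le Jan, Y. (2011). Curvature diffusions in general relativity. \textit{Comm. Math. Phys.} \textbf{307} 351--382.

\bibitem{GGK} Gerencs\'er, M., Gy\"ongy, I. and Krylov, N. (2015). On the solvability of degenerate stochastic partial differential equations in Sobolev spaces. \textit{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{3} 52--83.

\bibitem{GT} Gim, M. and Trutnau, G. (2016). Conservativeness criteria for generalized Dirichlet forms. arXiv:1605.04846.

\bibitem{Gri} Grigor'yan, A. (1986). On stochastically complete manifolds. \textit{Dokl. Akad. Nauk SSSR} \textbf{290} 534--537.

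\bibitem{GHHS} Gu, Q., Hao, L., Huang, X. and Sun, Y. (2026). Flow decomposition and stochastic completeness of weighted graphs. arXiv:2609.26138.

\bibitem{Hor} H\"ormander, L. (1967). Hypoelliptic second order differential equations. \textit{Acta Math.} \textbf{119} 147--171.

\bibitem{HQ} Hsu, E. P. and Qin, G. (2010). Volume growth and escape rate of Brownian motion on a complete Riemannian manifold. \textit{Ann. Probab.} \textbf{38} 1570--1582.

\bibitem{Mon} Montgomery, R. (2002). \textit{A Tour of Subriemannian Geometries, Their Geodesics and Applications}. Amer. Math. Soc., Providence, RI.

\bibitem{Nash} Nash, J. (1958). Continuity of solutions of parabolic and elliptic equations. \textit{Amer. J. Math.} \textbf{80} 931--954.

\bibitem{Ole} Oleinik, O. A. (1965). On the smoothness of solutions of degenerating elliptic and parabolic equations. \textit{Dokl. Akad. Nauk SSSR} \textbf{163} 577--580.

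\bibitem{SV} Stroock, D. W. and Varadhan, S. R. S. (1979). \textit{Multidimensional Diffusion Processes}. Springer, Berlin.

\bibitem{Tak} Takeda, M. (1989). On a martingale method for symmetric diffusion processes and its applications. \textit{Osaka J. Math.} \textbf{26} 605--623.

\bibitem{TT} Takeda, M. and Trutnau, G. (2010). Conservativeness of non-symmetric diffusion processes generated by perturbed divergence forms. arXiv:1007.3900.

\end{thebibliography}

\end{document}
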